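\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Deformation of $F$-injectivity and \v{C}ech cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horiuchi, Miller, and Shimomoto proved that $F$-injectivity deforms along a
surjective element. We prove their theorem in two short paragraphs by
cancelling that element from an equation between \v{C}ech cochains. The proof
uses no direct limit, iterated local cohomology, long exact sequence, or socle.
\end{abstract}

\maketitle

\section{Introduction}

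Let $(R,\fm)$ be a local ring of characteristic $p>0$ and $x\in\fm$ a regular
element. The deformation problem asks which properties of the special fiber
$R/xR$ pass to $R$. One property of interest is \emph{$F$-injectivity}, the
injectivity of Frobenius on every local cohomology module supported at the
maximal ideal. Fedder showed that it deforms in Cohen--Macaulay rings
\cite{Fed}, and Schwede and Simpson recently showed that it does not deform in
general \cite{SS}. Most of the known positive results pass through the
following criterion of Horiuchi, Miller, and Shimomoto \cite[Thm.~3.7]{HMS}, or
through an equivalent form of it.

\begin{maintheorem}[Theorem \ref{thm:main}]
Let $(R,\fm)$ be a local ring of characteristic $p>0$ and $x\in\fm$ a regular
element. Suppose that the natural map
$H^i_\fm(R/x^\ell R)\to H^i_\fm(R/xR)$ is surjective for all $\ell>0$ and
$i\ge0$. If $R/xR$ is $F$-injective, then so is $R$.
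\end{maintheorem}

The original proof shows, by induction and the snake lemma, that Frobenius
embeds $H^i_\fm(R/x^\ell R)$ in $H^i_\fm(R/x^{p\ell}R)$. It then takes a direct
limit and checks compatibility with Frobenius in the derived category. The
simplest earlier proof known to us is that of Ma and Quy
\cite[Props.~3.2, 3.3, 3.7 and Cor.~3.8]{MQ}; see also \cite[\S3]{MSS} and
\cite[\S3]{DM}. It has four steps.
\begin{enumerate}
\item The maps $H^i_\fm(R/x^\ell R)\to H^i_\fm(R/x^{\ell+1}R)$ induced by
multiplication by $x$ are injective.
\item Their direct limit is $H^i_\fm(H^1_{(x)}(R))$, which is isomorphic to
$H^{i+1}_\fm(R)$.
\item The resulting map $H^i_\fm(R/xR)\to H^{i+1}_\fm(R)$ is identified with a
connecting homomorphism, so that $x$ acts surjectively on $H^i_\fm(R)$.
\item A socle element is chased through a ladder of long exact sequences
involving the twisted action $x^{p-1}F$.
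\end{enumerate}

Our proof stays inside the \v{C}ech complex of $R$ and applies one cancellation
rule, \eqref{eq:cancel}, twice. The first application, Lemma~\ref{lem:cocycle},
bypasses steps (1)--(3). The second replaces step (4) with a one-line identity.
Beyond the description of local cohomology by the \v{C}ech complex, we use only
that each class is killed by a power of $x$.

The simplification lies in this direct route, and the ideas behind it have
precedents. The conclusion of Lemma~\ref{lem:cocycle} is equivalent to the
surjectivity of $x$ on local cohomology, which is due to \cite[Prop.~3.3]{MQ}.
The induction that proves it is modeled on the classical argument that a
primary abelian group is divisible when its elements of prime order have
infinite height \cite{Kap}. The identity in the proof of
Theorem~\ref{thm:main} is a cochain form of Fedder's argument, as used by
Schwede and Singh \cite[Lem.~A.1]{HMS} and in \cite[Prop.~3.7]{MQ}.

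Two consequences are also stated as main theorems in \cite{HMS}. We include
their proofs in Section~\ref{sec:app}, following known arguments.

\begin{maintheorem}[Corollaries \ref{cor:flc} and \ref{cor:split}]
Let $(R,\fm,k)$ be a local ring of characteristic $p>0$ and $x\in\fm$ a regular
element. Then $R$ is $F$-injective in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ is perfect, $R/xR$ is $F$-injective, and $H^i_\fm(R/xR)$ has
finite length for $i<\dim R/xR$;
\item[(b)] $R/xR$ is $F$-split.
\end{enumerate}
\end{maintheorem}

\noindent\emph{Conventions:} Throughout, $(R,\fm,k)$ is a commutative
noetherian local ring of prime characteristic $p$, and $x\in\fm$ is a regular
element.

\section{Preliminaries and notation}

\subsection{Local cohomology}

Let $(C,d)$ be the \v{C}ech complex of $R$ on generators $g_1,\dots,g_r$ of
$\fm$:
\[
0\to R\to\bigoplus_s R_{g_s}\to\bigoplus_{s<t}R_{g_sg_t}\to\cdots\to
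R_{g_1\cdots g_r}\to0 .
\]
Its cohomology is $H^\bullet_\fm(R)$; see \cite{ILL}. Since localization is
exact, $x$ is a nonzerodivisor on each term of $C$, and $C/x^\ell C$ is the
\v{C}ech complex of $R/x^\ell R$. Every local cohomology class is killed by a
power of $\fm$, so each cocycle $a$ satisfies $x^na\in dC$ for some $n\ge0$.

We work with the subgroup
\[
N=xC+dC
\]
of cochains that are coboundaries modulo $x$. A cochain $c$ with $dc\in xC$
represents a class in $H^\bullet_\fm(R/xR)$, and this class is zero exactly when
$c\in N$.

\subsection{Frobenius}

Let $F\colon C\to C$ raise each coordinate to the $p$-th power. This map is
additive, commutes with $d$, and satisfies $F(ya)=y^pF(a)$ for $y\in R$. It
induces the Frobenius actions on $H^\bullet_\fm(R)$ and on
$H^\bullet_\fm(R/xR)$. Thus $F$-injectivity of $R/xR$ says:
\begin{equation}\label{eq:inj}
\text{if $dc\in xC$ and $F(c)\in N$, then $c\in N$.}
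\end{equation}

\section{Proof of the main theorem}

\begin{definition}[{\cite[Def.~3.1]{HMS}}]
The element $x$ is \emph{surjective} if the natural map
$H^i_\fm(R/x^\ell R)\to H^i_\fm(R/xR)$ is onto for all $\ell>0$ and $i\ge0$.
Written out on cochains, this says: if $dc\in xC$ and $\ell>0$, then there is a
cochain $c'$ with $c-c'\in N$ and $dc'\in x^\ell C$.
\end{definition}

Since $dN=x\,dC$ and $x$ is a nonzerodivisor on $C$, we have the following
cancellation rule for $n\ge1$:
\begin{equation}\label{eq:cancel}
\text{if $x^na=dc$ with $c\in N$, then $x^{n-1}a\in dC$.}
\end{equation}

\begin{lemma}\label{lem:cocycle}
If $x$ is surjective, then every cocycle of $C$ lies in $N$.
\end{lemma}

\begin{proof}
It suffices to show, by induction on $n$, that $x^na\in dC$ implies $a\in N$.
This is clear for $n=0$. Let $n\ge1$ and $x^na=dc$. Since $x$ is surjective,
there are cochains $c'$ and $w$ with $c-c'\in N$ and $dc'=x^{n+1}w$. Then
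\[
x^n(a-xw)=d(c-c'),
\]
so $x^{n-1}(a-xw)\in dC$ by \eqref{eq:cancel}. By induction $a-xw\in N$, and
hence $a\in N$.
\end{proof}

\begin{theorem}\label{thm:main}
If $x$ is surjective and $R/xR$ is $F$-injective, then $R$ is $F$-injective.
\end{theorem}

\begin{proof}
Let $a$ be a cocycle with $F(a)=db$, and write $x^na=dc$ with $n\ge0$ as small
as possible. We must show that $n=0$. Suppose $n\ge1$. We have
\[
d\bigl(F(c)-x^{pn}b\bigr)=F(x^na)-x^{pn}F(a)=0,
\]
so $F(c)-x^{pn}b\in N$ by Lemma~\ref{lem:cocycle}, and hence $F(c)\in N$. Now
\eqref{eq:inj} gives $c\in N$, and \eqref{eq:cancel} gives $x^{n-1}a\in dC$.
This contradicts the choice of $n$.
\end{proof}

\begin{remark}
The same proof gives the stronger conclusion of \cite[Cor.~3.8(ii)]{MQ}, that
$x^{p-1}F$ is injective on $H^i_\fm(R)$: start from $x^{p-1}F(a)=db$ and use the
cocycle $F(c)-x^{pn-p+1}b$. To treat a single degree $i$, the proof needs only
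the injectivity of Frobenius on $H^{i-1}_\fm(R/xR)$ and the surjectivity
hypothesis in degree $i-2$.
\end{remark}

\section{Applications}\label{sec:app}

Nothing in this section is needed for Theorem~\ref{thm:main}. Fix $i$, put
$V=H^i_\fm(R/xR)$, and let $V_e$ be the $R$-span of $F^e(V)$. Both applications
use the following observation; compare \cite[Lem.~4.5]{HMS} and
\cite[Prop.~3.5]{MQ}.

\begin{lemma}\label{lem:span}
If $V_e=V$ for all $e\ge1$, then $H^i_\fm(R/x^\ell R)\to V$ is onto for all
$\ell>0$.
\end{lemma}

\begin{proof}
Choose $e\ge1$ with $p^e\ge\ell$. If $dc\in xC$, then
$dF^e(c)\in x^{p^e}C\subseteq x^\ell C$. So the image of the map contains
$F^e(V)$. Being a submodule, it contains $V_e$.
\end{proof}

\subsection{Finite length cohomology}

\begin{corollary}[{\cite[Cor.~4.7]{HMS}}]\label{cor:flc}
Suppose that $k$ is perfect, $R/xR$ is $F$-injective, and $H^i_\fm(R/xR)$ has
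finite length for $i<\dim R/xR$. Then $R$ is $F$-injective.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that $x$ is surjective. If
$i\ge\dim R/xR$, then $H^{i+1}_\fm(xR/x^\ell R)=0$ by Grothendieck vanishing, so
$H^i_\fm(R/x^\ell R)\to V$ is onto.

Let $i<\dim R/xR$. For $y\in\fm$ and $v\in V$ we have
$F^e(yv)=y^{p^e}F^e(v)=0$ when $e\gg0$, so $yv=0$. Thus $V$ is a finite
dimensional $k$-vector space. As $k$ is perfect,
\[
\sum_j\lambda_jF^e(v_j)=F^e\Bigl(\sum_j\lambda_j^{1/p^e}v_j\Bigr)
\qquad(\lambda_j\in k,\ v_j\in V).
\]
Hence the injective map $F^e$ takes a basis of $V$ to a linearly independent
set, which is again a basis. So $V_e=V$ for all $e$, and Lemma~\ref{lem:span}
applies.
\end{proof}

\subsection{$F$-splitting}

The next proof adapts the descending chain argument of Ma
\cite[Thm.~3.7]{Ma}; see also the earlier work of Singh and Walther \cite{SW}.

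\begin{corollary}[{\cite[Cor.~4.13]{HMS}}]\label{cor:split}
If $R/xR$ is $F$-split, then $R$ is $F$-injective.
\end{corollary}

\begin{proof}
Put $A=R/xR$. Since $V$ is artinian, the chain
$V_1\supseteq V_2\supseteq\cdots$ is constant from some $V_e$ on. Let $q=p^e$.
Iterating a Frobenius splitting gives an additive map $\varphi\colon A\to A$
with $\varphi(1)=1$ and $\varphi(y^qz)=y\varphi(z)$ for $y,z\in A$. It extends to
the \v{C}ech complex of $A$ by $\varphi(z/g^q)=\varphi(z)/g$ and commutes with
the differential. The induced additive map on $V$ satisfies
\[
\varphi\bigl(zF^e(v)\bigr)=\varphi(z)\,v\qquad(z\in A,\ v\in V).
\]
Taking $z=1$ shows that $F$ is injective on $V$.

Now let $v\in V$ and $n\ge1$. Since $F^e(v)\in V_e=V_{e+n}$, we can write
$F^e(v)=\sum_j z_jF^e(F^n(v_j))$ with $z_j\in A$ and $v_j\in V$. Applying
$\varphi$ gives $v=\sum_j\varphi(z_j)F^n(v_j)\in V_n$. Thus $V_n=V$ for all $n$.

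As $i$ was arbitrary, $A$ is $F$-injective, and $x$ is surjective by
Lemma~\ref{lem:span}. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
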